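# Permanent Stark localization of domain walls in the $J_1$-$J_2$ Heisenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the $J_1$-$J_2$ Heisenberg chain in a field gradient indicate that an island of up spins does not melt, but they reach only finite sizes and times. We prove that the effect is permanent. For all couplings, every nonzero gradient and almost every curvature of the field, the island in a long half-filled chain of $N$ spins has imbalance $1-O(1/N)$ and bounded entanglement entropy at all times. For a strictly uniform gradient and almost every $J_1$, states with up to order $\ln N$ well-separated domain walls never thermalize, and the strong eigenstate thermalization hypothesis fails in the middle of the spectrum. For all couplings, a small finite density of walls survives for a time superexponential in their spacing, uniformly in $N$. The step from long times to infinite time rests on a bound for the integrated curvature of the energy levels. No disorder and no assumption on level spacings are needed.

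## I. Introduction

Anderson's discovery that a quantum particle can fail to diffuse [1] led to the question of whether an interacting system can fail to thermalize. The usual cause of such a failure is disorder [2]. Schulz *et al.* [3] and van Nieuwenburg *et al.* [4] proposed that a field with a nearly constant gradient has a similar effect. It is called Stark many-body localization (SMBL), and its signatures have been seen with trapped ions [5]. A strong gradient nearly conserves the dipole moment, which fragments the Hilbert space [6,7]. Later work indicates that localization is transient for typical initial states [8,9]. In a strictly linear field, a discrete symmetry excludes it whenever the spectrum is nondegenerate [10].

States with long polarized domains behave differently. Doggen, Gornyi and Polyakov [11] argued from simulations and local energy conservation that distant domain walls are frozen at any nonzero gradient, in violation of the strong eigenstate thermalization hypothesis (ETH). They estimated an exponentially long lifetime and left open whether the walls eventually melt. Related simulations appear in Refs. [12,13], and the noninteracting wall is exactly solvable [14]. Vernek [15] added a next-nearest-neighbor exchange $J_2$. He found that an island of up spins survives for all ratios $J_2/J_1$ examined, for $N\le48$ and times up to $500$ inverse exchange constants.

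Rigorous results on Stark confinement with interactions concern a fixed number of particles. De Roeck *et al.* [16] proved that the spectrum is then pure point. Shang, Kim and Kuwahara [17] proved confinement on a half-line at all times, and stability of well-separated particles for exponentially long times. These results are not uniform in the particle number, whereas the island contains $N/2$ particles. Total energy conservation does not protect the island either. One wall gains energy as it melts and the other loses energy, so the state lies among exponentially many others at the center of the spectrum.

We ask whether the island survives forever, and obtain three results that hold at every nonzero gradient.

1. Walls a distance $2\ell$ apart are stable up to times $\exp(c\,\ell\ln\ell)$, uniformly in $N$ (Theorem 1).
2. Outside an exponentially small set of values of $J_1$, a state with $k$ sufficiently distant walls has $O(k)$ walls in the infinite-time average (Theorem 2). This includes the strictly linear field and proves the violation of strong ETH proposed in Ref. [11].
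3. For every $J_1$ and $J_2$, and outside an exponentially small set of field curvatures, the island of Ref. [15] stays in place at every time (Theorem 3).

The strategy of making a leakage rate smaller than the many-body level spacing and then removing resonances was used by Yin, Nandkishore and Lucas [18]. They treated geometrically nonlocal Hamiltonians built from error-correcting codes, and removed resonances with weak random fields. Here the chain is local and clean, and we vary only one of its existing parameters.

Section II defines the model and separates the walls into cells. Section III contains the results and their proofs, and Sec. IV discusses their scope.

## II. Model and methods

Let $P_{jl}=\frac14-\mathbf S_j\cdot\mathbf S_l$ be the singlet projector of two spins $1/2$. Up to a constant, the open chain of Ref. [15] is

$$
H=Y+\sum_{j=1}^N h_jS_j^z,\qquad
Y=-J_1F-J_2\sum_{j=1}^{N-2}P_{j,j+2},\qquad
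F=\sum_{j=1}^{N-1}P_{j,j+1},
\tag{1}
$$

with

$$
h_j=h_0\,j+\gamma j^2/N^2 .
\tag{2}
$$

A global spin flip allows us to take $h_0>0$. Theorems 1 and 2 hold for any field such that, for some $g>0$,

$$
g\le h_{j+1}-h_j\le 2g .
\tag{3}
$$

We assume (3) throughout. The field (2) satisfies it with $g=2h_0/3$ when $|\gamma|\le h_0N/6$. We set

$$
J=|J_1|+2|J_2|,\qquad \xi=\max(1,J/g).
$$

The letter $C$ denotes absolute constants, which may change from line to line.

### A. Observables and time averages

The initial state $\Psi_0$ is a product state with $S^z_j=\sigma_j/2$, where $\sigma_j=\pm1$. Its Zeeman energy is $E_0=\sum_jh_j\sigma_j/2$, and $\Psi(t)=e^{-iHt}\Psi_0$. The projector $f_j=\frac12-\sigma_jS_j^z$ detects a flipped spin. With $M=\sum_jf_j$, the imbalance is

$$
\mathcal I(t)=\frac2N\sum_j\sigma_j\langle S_j^z\rangle_{\Psi(t)}=1-\frac2N\langle M\rangle_{\Psi(t)} .
\tag{4}
$$

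The number of domain walls is $Z=\sum_jD_j$, where $D_j=\frac12-2S^z_jS^z_{j+1}$ projects onto antiparallel neighbors. We have $P_{j,j+1}\le D_j$ and $P_{j,j+2}\le D_j+D_{j+1}$. The Cauchy–Schwarz inequality then gives

$$
|\langle\varphi|Y|\varphi'\rangle|\le J\,\|Z^{1/2}\varphi\|\,\|Z^{1/2}\varphi'\| ,
\qquad\text{and in particular}\quad \pm Y\le JZ .
\tag{5}
$$

For an operator $O$ we write

$$
O_T=\frac1T\int_0^Te^{iHt}Oe^{-iHt}\,dt,\qquad \overline O=\lim_{T\to\infty}O_T .
$$

The operator $\overline O$ commutes with $H$, as does the infinite-time average $\bar\rho$ of $|\Psi(t)\rangle\langle\Psi(t)|$. Entropies will be bounded by the Gibbs inequality, valid for Hermitian $O$:

$$
\mathcal S(\rho)=-\mathrm{Tr}\,\rho\ln\rho\le\mathrm{Tr}\,\rho O+\ln\mathrm{Tr}\,e^{-O}.
\tag{6}
$$

### B. Decomposition into cells

Suppose that $\sigma$ has $k\ge1$ walls, at half-integer positions $x_1<\dots<x_k$. We call $\sigma$ *$\ell$-separated* if the chain can be cut into $k$ intervals, or cells, such that cell $i$ contains $x_i$ and at least $\ell$ sites on each side of it.

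Write $H=H_{\rm cut}+\sum_cB_c$, where $B_c$ consists of the three exchange terms crossing the cut $c$. Thus $\|B_c\|\le J$. Let $\mathcal H_0$ be the subspace in which every cell has its initial magnetization. It is invariant under $H_{\rm cut}$.

Let $Y_i$ and $Z_i$ be the parts of $Y$ and $Z$ inside cell $i$, and let $h_i^*$ be the mean of the two fields adjacent to $x_i$. Define

$$
X_i=\sum_{j\in\text{cell }i}|j-x_i|\,f_j,\qquad
U_i=\sum_{j\in\text{cell }i}|h_j-h_i^*|\,f_j .
\tag{7}
$$

By (3), $gX_i\le U_i\le2gX_i$. Put $\eta_i=1$ if the up spins lie to the left of $x_i$, and $\eta_i=-1$ otherwise. Then

$$
\eta_iX_i=\sum_{j\in\text{cell }i}(j-x_i)\Big(S_j^z-\frac{\sigma_j}2\Big),\qquad
\eta_iU_i=\sum_{j\in\text{cell }i}(h_j-h_i^*)\Big(S_j^z-\frac{\sigma_j}2\Big).
\tag{8}
$$

The first identity shows that $Y_i$ changes $X_i$ by at most $2$. The second shows that, on $\mathcal H_0$,

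$$
H_{\rm cut}=E_0+\sum_i\eta_iK_i,\qquad K_i=U_i+\eta_iY_i .
\tag{9}
$$

On $\mathcal H_0$, a cell has the same number $r_i$ of flips on each side of its wall. Hence $X_i$ is an integer and $X_i\ge r_i^2$. Each flip adds at most two walls, so (5) applied to the cell gives

$$
Z_i\le1+4\sqrt{X_i},\qquad \pm Y_i\le g\xi\big(1+4\sqrt{X_i}\big)\le g\big(\tfrac12X_i+9\xi^2\big).
\tag{10}
$$

The operator $A_i=K_i/g+9\xi^2$ therefore satisfies

$$
\tfrac12X_i\le A_i\le\tfrac52X_i+18\xi^2 .
\tag{11}
$$

It is conserved in the cut evolution $\Phi(t)=e^{-iH_{\rm cut}t}\Psi_0$, and $\langle A_i\rangle_{\Psi_0}\le10\xi^2$. Thus, for all $t$,

$$
\langle X_i\rangle_{\Phi(t)}\le20\xi^2,\qquad
\langle 2r_i\rangle_{\Phi(t)}\le9\xi,\qquad
\langle Z_i\rangle_{\Phi(t)}\le19\xi .
\tag{12}
$$

This makes precise the single-wall energy argument of Ref. [11]. It remains to restore the terms $B_c$.

## III. Analytical results

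### A. Spectral properties

We first show that a wall of low energy almost never reaches the edge of its cell. Assume $\ell>1600\xi^2$, and define

$$
q=\frac{40\xi}{\sqrt\ell}<1,\qquad \varepsilon=q^{\ell/16}.
\tag{13}
$$

On $\mathcal H_0$, let $\Pi_i$ be the spectral projector of $K_i$ onto $(-\infty,g\ell/2]$.

**Lemma 1.** *We have $\|\mathbf 1(X_i\ge\ell-1)\,\Pi_i\|\le\varepsilon$ and $\|(1-\Pi_i)\Psi_0\|\le\varepsilon$.*

*Proof.* We use a standard estimate. If $H_+\ge a$ and $H_-\le b$ are Hermitian with $a>b$, then every matrix $O$ of compatible size satisfies

$$
\|O\|\le\frac{\|H_+O-OH_-\|}{a-b}.
\tag{14}
$$

Indeed, $O=\int_0^\infty e^{-sH_+}(H_+O-OH_-)e^{sH_-}ds$.

Drop the index $i$. By (10), the compression of $Y$ to $X\le\ell$ has norm at most $5g\xi\sqrt\ell=qg\ell/8$.

Let $Q_n=\mathbf 1(X\ge n)$, and take an integer $n$ with $3\ell/4\le n\le\ell-1$. The function $x-4\xi\sqrt x$ increases for $x\ge4\xi^2$. Hence, on the range of $Q_n$,

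$$
Q_nKQ_n\ge g\big(n-5\xi\sqrt\ell\big)\ge5g\ell/8 .
$$

On the range of $\Pi$ we have $K\le g\ell/2$. Since $Y$ changes $X$ by at most $2$,

$$
(Q_nKQ_n)(Q_n\Pi)-(Q_n\Pi)(K\Pi)=-\eta\,Q_nY(1-Q_n)\,Q_{n-2}\Pi .
$$

The factor $Q_nY(1-Q_n)$ involves only states with $X\le\ell$. Equation (14) gives $\|Q_n\Pi\|\le q\|Q_{n-2}\Pi\|$. Starting from $n=\ell-1$, this can be applied at least $\ell/16$ times, which proves the first bound.

Now let $L_n=\mathbf 1(X\le n)$. For $0\le n\le\ell/8$,

$$
L_nKL_n\le g\big(2n+5\xi\sqrt\ell\big)\le3g\ell/8,
$$

while $K\ge g\ell/2$ on the range of $1-\Pi$. The same argument gives $\|L_n(1-\Pi)\|\le q\|L_{n+2}(1-\Pi)\|$. We apply this at least $\ell/16$ times starting from $n=0$, and use $L_0\Psi_0=\Psi_0$. ∎

The next lemma leads from finite to infinite time. It says that the observable conjugate to a coupling has no extremely slow dynamics, except for rare values of that coupling. Its proof integrates a susceptibility over the conjugate field, a device familiar from spin glasses [19], and does so for every partial sum of the spectrum.

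**Lemma 2.** *Let $H(s)=H(0)+sV$ be Hermitian matrices of dimension $\mathcal N$, and take time averages with $H(s)$. For every $T>0$,*

$$
\int_{-\infty}^{\infty}\|V_T-\overline V\|^2\,ds\le\frac{2\mathcal N^2\|V\|}{T}.
\tag{15}
$$

*Proof.* Let $\lambda_1\le\dots\le\lambda_{\mathcal N}$ be the eigenvalues of $H(s)$, and let $V_{ab}$ be the matrix elements of $V$ in an eigenbasis.

The sum $e_m(s)=\lambda_1+\dots+\lambda_m$ is the minimum of $\mathrm{Tr}\,PH(s)$ over projectors $P$ of rank $m$. It is therefore concave, with slope bounded in modulus by $m\|V\|$. Its second derivative exists almost everywhere, and

$$
-e_m''\ge0,\qquad \int(-e_m'')\,ds\le2m\|V\| .
$$

Wherever $\lambda_m<\lambda_{m+1}$, the function $e_m$ is analytic and

$$
-e_m''=2\sum_{a\le m<b}\frac{|V_{ab}|^2}{\lambda_b-\lambda_a}.
$$

Every pair with $\lambda_a<\lambda_b$ occurs in at least one of these sums. Consequently

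$$
\chi(s)=\sum_{\lambda_a<\lambda_b}\frac{|V_{ab}|^2}{\lambda_b-\lambda_a}
\qquad\text{obeys}\qquad
\int\chi\,ds\le\sum_{m<\mathcal N}m\|V\|\le\tfrac12\mathcal N^2\|V\| .
$$

Put $\omega=\lambda_a-\lambda_b$. The $(a,b)$ element of $V_T-\overline V$ vanishes if $\omega=0$. Otherwise it equals $V_{ab}(e^{i\omega T}-1)/(i\omega T)$, whose squared modulus is at most $2|V_{ab}|^2/(|\omega|T)$. Bounding the operator norm by the Hilbert–Schmidt norm gives $\|V_T-\overline V\|^2\le4\chi/T$, and (15) follows. ∎

Varying $J_1$ will control the number of singlets $F$. In a general state this does not control the number of walls. For example, a chain polarized along $x$ has $F=0$ and $\langle Z\rangle=(N-1)/2$. The gradient, however, rotates triplets into singlets, so such a state cannot be stationary.

**Lemma 3.** *In any density matrix that commutes with $H$, we have $\langle Z\rangle\le676\,\xi^2\langle F\rangle$.*

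*Proof.* On the sites $j,j+1$, let $|\mathsf s\rangle$ and $|\mathsf t\rangle$ be the singlet and the triplet with $S^z=0$, and put $O=|\mathsf s\rangle\langle\mathsf t|$. Then

$$
\Big[\sum_lh_lS_l^z,\,O\Big]=-\frac{h_{j+1}-h_j}{2}\,(D_j-2P_{j,j+1}).
$$

Write $z_j=\langle D_j\rangle^{1/2}$ and $p_j=\langle P_{j,j+1}\rangle^{1/2}\le z_j$. Both $O^\dagger O$ and $OO^\dagger$ are at most $D_j$. Hence $|\langle[P_b,O]\rangle|\le2z_j\langle P_b\rangle^{1/2}$ for every bond $b$. The identity $\langle[H,O]\rangle=0$ now yields

$$
z_j\le2p_j+\frac4g\sum_b|J_b|\,\langle P_b\rangle^{1/2}.
\tag{16}
$$

The sum runs over the bonds touching $j$ or $j+1$. At most three of them have coupling $J_b=J_1$, and at most four have $J_b=J_2$.

Let $\tau_l=1-2P_{l,l+1}$ be the swap of neighboring spins. The swap of $l$ and $l+2$ is $\tau_l\tau_{l+1}\tau_l$, so

$$
P_{l,l+2}=P_{l,l+1}+\tau_lP_{l+1,l+2}+\tau_l\tau_{l+1}P_{l,l+1}.
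$$

Swaps are unitary, and the triangle inequality gives $\langle P_{l,l+2}\rangle^{1/2}\le2p_l+p_{l+1}$. Taking the Euclidean norm of (16) over $j$, we find

$$
\langle Z\rangle^{1/2}\le\Big[2+\frac4g\big(3|J_1|+12|J_2|\big)\Big]\langle F\rangle^{1/2}\le26\,\xi\,\langle F\rangle^{1/2}.\qquad∎
$$

### B. Dynamics

Our first result has no exceptional parameter values and allows a finite density of walls.

**Theorem 1.** *Let $\sigma$ be $\ell$-separated with $k$ walls and $\ell>1600\xi^2$. For all $N$ and $t$,*

$$
\|\Psi(t)-\Phi(t)\|\le4kJ\varepsilon|t| ,
\tag{17}
$$

$$
1-\mathcal I(t)\le\frac{9\xi}{\ell}+C\varepsilon J|t|\Big(1+J|t|+\ln\frac1\varepsilon\Big).
\tag{18}
$$

*Proof.* The term $B_c$ acts on the two outermost sites of each adjacent cell. These four spins are initially parallel, so $B_c$ annihilates configurations in which none of them is flipped. On $\mathcal H_0$, such a flip in cell $i$ forces $X_i\ge(\ell-\frac32)+\frac12=\ell-1$. For the cut between cells $i$ and $i+1$, and $\varphi\in\mathcal H_0$, we therefore have

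$$
\|B_c\varphi\|\le J\|\mathbf 1(X_i\ge\ell-1)\varphi\|+J\|\mathbf 1(X_{i+1}\ge\ell-1)\varphi\| .
$$

We split $\Phi(t)$ into low- and high-energy parts, as is done for the half-line in Ref. [17]. Each $\Pi_i$ commutes with the cut evolution, so Lemma 1 gives

$$
\|B_c\Phi(t)\|\le4J\varepsilon,\qquad\|B_c\Pi_i\Pi_{i+1}\|\le2J\varepsilon .
\tag{19}
$$

Duhamel's formula proves (17).

For (18), let $f_j(t)=e^{iHt}f_je^{-iHt}$. Differentiating $\langle f_j(t-u)\rangle_{\Phi(u)}$ with respect to $u$ gives

$$
\langle f_j\rangle_{\Psi(t)}-\langle f_j\rangle_{\Phi(t)}
=i\sum_c\int_0^t\big\langle[B_c,f_j(t-u)]\big\rangle_{\Phi(u)}\,du .
$$

By (19), each integrand has modulus at most $8J\varepsilon$. It is also at most $CJe^{CJ|t|-\mathrm{dist}(j,c)}$. This is the Lieb–Robinson bound, whose constants do not depend on on-site fields [20].

Use the first bound for cuts within distance $CJ|t|+\ln(1/\varepsilon)$ of $j$, and the second for the others. This gives the last term of (18). The first term follows from (4), (12) and $N\ge2k\ell$. ∎

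For large $\ell$, the imbalance thus stays close to one while $J|t|\ll(\ell/1600\xi^2)^{\ell/64}$, however long the chain is.

This lifetime grows faster than exponentially, so it can exceed the averaging time required by Lemma 2. From now on we assume

$$
\ell\,\log_2\frac{\ell}{1600\,\xi^2}\ge128N,\qquad\text{that is,}\qquad\varepsilon\le2^{-4N}.
\tag{20}
$$

For fixed $\xi$ and large $N$, this holds as soon as $\ell\ge129N/\log_2N$. It therefore allows a number of walls proportional to $\ln N$.

Fix $T=32N^38^N/g$. If $H$ depends linearly on a parameter $s$, with $V=\partial_sH$ and $\|V\|\le N$, then Lemma 2 with $\mathcal N=2^N$ and Chebyshev's inequality give

$$
\|V_T-\overline V\|\le\frac1{4N}\quad\text{for all $s$ outside a set of measure at most }g\,2^{-N}.
\tag{21}
$$

Condition (20) implies $N>3200$ and $k\xi\le N$. Up to time $T$, the error in (17) is thus at most

$$
\delta=4kJ\varepsilon T\le128N^42^{-N}\le N^{-3}.
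\tag{22}
$$

**Theorem 2.** *Fix $N$, $J_2$ and a field obeying (3). There is a set of Lebesgue measure at most $g2^{-N}$ such that, for every $J_1$ outside it, every $\ell$-separated initial state with $k$ walls that satisfies (20) obeys*

$$
\mathrm{Tr}\,\bar\rho Z\le Ck\xi^3,\qquad\mathcal S(\bar\rho)\le Ck\xi^3\ln N .
\tag{23}
$$

*Moreover, $H$ has an eigenstate with the same magnetization as $\Psi_0$, energy within $2kJ$ of $E_0$, and $\langle Z\rangle\le Ck\xi^3$.*

*Proof.* Use (21) with $s=J_1$ and $V=-F$. The exceptional set does not depend on the initial state. For $0\le t\le T$, Eqs. (12), (17) and (22) give

$$
\langle F\rangle_{\Psi(t)}\le\langle Z\rangle_{\Psi(t)}\le19k\xi+(k-1)+2N\delta\le20k\xi ,
$$

where $k-1$ accounts for the bonds at the cuts. Hence

$$
\mathrm{Tr}\,\bar\rho F=\langle\overline F\rangle_{\Psi_0}\le\langle F_T\rangle_{\Psi_0}+1\le21k\xi .
$$

Lemma 3 proves the first bound in (23). The second follows from (6) with $O=Z\ln N$, because $\mathrm{Tr}\,N^{-Z}=2(1+1/N)^{N-1}\le2e$.

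Finally, $\bar\rho$ is a mixture of the normalized projections of $\Psi_0$ onto the eigenspaces of $H$. Only the three bonds across each wall act nontrivially on $\Psi_0$, so $\|(H-E_0)\Psi_0\|\le kJ$. The components with $|E-E_0|>2kJ$ therefore have total weight at most $1/4$. Those with $\langle Z\rangle>2\,\mathrm{Tr}\,\bar\rho Z$ have total weight at most $1/2$. Some component belongs to neither class. ∎

The exceptional measures are summable over $N$. Fix $h_0>0$, $\gamma$ and $J_2$. By the Borel–Cantelli lemma, for almost every $J_1$ the conclusions hold for all sufficiently large $N$. A thermal ensemble in the bulk of the spectrum has entropy proportional to $N$, whereas the entropy in (23) is $O(\ln^2N)$.

To see the violation of strong ETH explicitly, take $\gamma=0$, zero magnetization and $N$ divisible by $8$. Consider an island of $N/2$ up spins displaced from the center by $m$ sites, with $|m|\le N/8$. It is $N/8$-separated and has $E_0=mh_0N/2$. For large $N$, Theorem 2 gives an eigenstate with $\langle Z\rangle=O(1)$ within $h_0N$ of every energy in the range $|E|\le h_0N^2/16$.

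The mean of $H^2$ over this sector is $O(N^3)$, so that range contains all but a fraction $O(1/N)$ of its levels. On the other hand, at most $2e^{0.57N}$ orthonormal states can have $\langle Z\rangle\le N/4$. This follows by applying (6) with $O=Z\ln3$ to their uniform mixture. A typical eigenstate therefore has wall density above $1/4$. Yet within a fraction $O(1/N)$ of the bandwidth there is another eigenstate whose wall density is $O(1/N)$. The case $J_2=0$ is the model of Ref. [11].

Theorem 2 bounds the number of walls but does not fix their positions. A generic curvature does. Let $N=4\ell$, and consider the island of Ref. [15],

$$
\Psi_0=|\downarrow^{\,\ell}\ \uparrow^{\,2\ell}\ \downarrow^{\,\ell}\,\rangle,\qquad x_1=\ell+\tfrac12,\quad x_2=3\ell+\tfrac12 .
\tag{24}
$$

The cells are the two halves of the chain. Let $d_j$ be the distance from site $j$ to the nearer wall. Condition (20) now reads $N\ge C_0\xi^2$, with the absolute constant $C_0=6400\cdot2^{512}$.

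**Theorem 3.** *Take the field (2), any $h_0>0$ and any $J_1,J_2$. Put $g=2h_0/3$, and let $N=4\ell\ge C_0\xi^2$. For all $|\gamma|\le h_0N/6$ outside a set of Lebesgue measure at most $g2^{-N}$, the island (24) satisfies, at every time $t\in\mathbb R$ and every site $j$,*

$$
\mathcal I(t)\ge1-\frac{C\xi^2}{N},\qquad
\Big|\langle S_j^z\rangle_{\Psi(t)}-\frac{\sigma_j}2\Big|\le\frac{C\xi^2}{d_j}.
\tag{25}
$$

*The entanglement entropy of every subsystem is at most $C\xi^2$ at every time. The infinite-time average of the return probability $|\langle\Psi_0|\Psi(t)\rangle|^2$ is at least $e^{-C\xi^2}$.*

*Proof.* We work in the whole sector of zero magnetization, which is larger than $\mathcal H_0$. Equations (7) and (8) remain valid there. Put $X=X_1+X_2=\sum_jd_jf_j$.

In each quarter of the chain, $r$ flips contribute at least $r^2/2$ to $X$. Hence $M^2\le8X$, and

$$
Z\le2+2M\le2+6\sqrt X .
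\tag{26}
$$

*Step 1: $X$ is small at some time in every interval of length $T$.* Use (21) with $s=\gamma$ and $V=N^{-2}\sum_jj^2S_j^z$. The polynomial $(j-x_1)(j-x_2)$ has sign $-\sigma_j$. Therefore

$$
W=\sum_j(j-x_1)(j-x_2)\Big(S_j^z-\frac{\sigma_j}2\Big)=\sum_j|j-x_1|\,|j-x_2|\,f_j
$$

satisfies $\ell X\le W\le3\ell X$.

We have $x_1+x_2=N+1$ and $h_0\sum_jjS_j^z=H-Y-\gamma V$. These give the identity

$$
R:=W-\frac{N+1}{h_0}\,Y=\Big[N^2+\frac{(N+1)\gamma}{h_0}\Big]V-\frac{N+1}{h_0}\,H+\text{const}.
$$

The bracket has modulus at most $2N^2$, and $H$ is conserved. Thus (21) implies $\|R_T-\overline R\|\le2\ell$. Since $\overline R$ is conserved, the average of $\langle R\rangle$ over any interval $[t,t+T]$ differs from its average over $[0,T]$ by at most $4\ell$.

By (5) and (26),

$$
\pm\frac{N+1}{h_0}\,Y\le5\ell\xi\big(2+6\sqrt X\big)\le\ell\big(\tfrac12X+460\xi^2\big).
$$

It follows that

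$$
\tfrac12X-460\xi^2\le R/\ell\le\tfrac72X+460\xi^2 .
\tag{27}
$$

On $[0,T]$, Eqs. (12), (17) and (22) give $\langle X\rangle\le40\xi^2+2N^2\delta\le41\xi^2$. By (27), the average of $\langle X\rangle$ over every interval $[t,t+T]$ is then at most $C\xi^2$. For each $t$ there is consequently a time $t'\in[t,t+T]$ with

$$
\langle X\rangle_{\Psi(t')}\le C\xi^2 .
\tag{28}
$$

*Step 2: at time $t'$ the state has little weight outside $\mathcal H_0$.* Let $\Gamma$ project onto $\mathcal H_0$. Let $\mu$ be the magnetization of the right cell, which is an integer and vanishes exactly on $\mathcal H_0$. By (8), the diagonal operator $U=H-E_0-Y$ is

$$
U=\eta_1U_1+\eta_2U_2+(h_2^*-h_1^*)\,\mu .
$$

Since $h_2^*-h_1^*\ge2g\ell$ and $U_1+U_2\le2gX$, we obtain

$$
\ell(1-\Gamma)\le X+\frac{|U|}{2g}.
$$

The operator $\Sigma=\operatorname{sgn}U$ commutes with $Z$ and has norm at most one. By (5) and the conservation of $\|(H-E_0)\Psi(t)\|\le2J$, at every time

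$$
\langle|U|\rangle=\langle\Sigma(H-E_0)\rangle-\langle\Sigma Y\rangle\le2J+J\langle Z\rangle .
$$

Together with (26) and (28), this gives

$$
\ell\,\langle1-\Gamma\rangle_{\Psi(t')}\le C\xi^2 .
\tag{29}
$$

*Step 3: return from $t'$ to $t$.* Let $\Pi=\Pi_1\Pi_2$ and $A=A_1+A_2$, both extended by zero outside $\mathcal H_0$. They commute with each other and with $H_{\rm cut}$. Define

$$
G=A\Pi+\ell(1-\Pi).
$$

On the range of $\Gamma-\Pi$ we have $A\ge\ell/2$, because both $A_i$ are nonnegative and at least one $K_i$ exceeds $g\ell/2$. By (11),

$$
G\le2A+\ell(1-\Gamma)\le5X+72\xi^2+\ell(1-\Gamma).
$$

Equations (28) and (29) therefore give $\langle G\rangle_{\Psi(t')}\le C\xi^2$.

The operator $G-\ell=\Pi(A-\ell)\Pi$ has norm at most $\ell$, since $0\le A\Pi\le\ell+18\xi^2$. It commutes with $H_{\rm cut}$, so (19) yields

$$
\|[H,G]\|\le2\ell\,\|B_c\Pi\|\le4\ell J\varepsilon .
$$

Between $t$ and $t'$, the expectation of $G$ changes by at most $\ell\delta\le1$. Thus $\langle G\rangle_{\Psi(t)}\le C\xi^2$ for every $t$.

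Finally, let $\widehat X=\min(X,\ell)$. Positivity of $\widehat X$ and (11) give

$$
\widehat X\le2\Pi\widehat X\Pi+2(1-\Pi)\widehat X(1-\Pi)\le4A\Pi+2\ell(1-\Pi)\le4G .
$$

We have proved

$$
\sup_{t\in\mathbb R}\,\langle\widehat X\rangle_{\Psi(t)}\le C\xi^2 .
\tag{30}
$$

*Step 4: observables.* Since $M\le2X$ and $M\le4\ell$, we have $M\le4\widehat X$. Also $d_jf_j\le\widehat X$. These two inequalities and (30) give (25).

For the entropy, note that

$$
\mathrm{Tr}\,e^{-3\widehat X}\le\prod_j\big(1+e^{-3d_j}\big)+2^{4\ell}e^{-3\ell}\le4 .
$$

By (6) and (30), the distribution of spin configurations in $\Psi(t)$ has Shannon entropy at most $C\xi^2$. The entropy of a reduced density matrix is at most that of its diagonal, which is a marginal of this distribution. This proves the entanglement bound.

Equations (6) and (30) also give $\mathcal S(\bar\rho)\le C\xi^2$. The averaged return probability equals $\mathrm{Tr}\,\bar\rho^2\ge e^{-\mathcal S(\bar\rho)}$, which completes the proof. ∎

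By the Borel–Cantelli lemma, for every $h_0>0$, every $(J_1,J_2)$ and almost every real $\gamma$,

$$
\sup_{t\in\mathbb R}\,[\,1-\mathcal I(t)\,]=O(1/N)\qquad\text{as }N=4\ell\to\infty .
$$

The gradient may even vanish as the chain grows. Outside the exceptional sets, the imbalance tends to one uniformly in time whenever $h_0\sqrt N/J\to\infty$.

The symmetry argument of Kloss *et al.* [10] explains why some curvatures are excluded. At $\gamma=0$ and zero magnetization, reflection combined with a global spin flip commutes with $H$ and reverses the sign of $\sum_j\sigma_jS_j^z$. If its even and odd sectors share no eigenvalue, the infinite-time average of $\mathcal I$ is exactly zero. We neither prove nor use this nondegeneracy. Where it holds, and $J_1$ is as in Theorem 2, the island loses its imbalance on average but still does not thermalize.

## IV. Concluding remarks

We have proved that the domain-wall localization observed in Ref. [15] persists at every time in long chains, for all exchange couplings, all nonzero gradients and almost all curvatures. The bounds cover the three dynamical quantities studied there: the imbalance, the entanglement entropy and the magnetization profile. Without curvature, the chain still fails to thermalize and violates strong ETH for almost every $J_1$.

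The infinite-time results are asymptotic. The constant $C_0$ is enormous and has not been optimized, so they give no quantitative information at the sizes reached in simulations. They concern special initial states, and imply neither localization of the whole spectrum nor Poisson level statistics. They are therefore compatible with slow transport from typical states [8,9]. Our bounds depend on the couplings only through $J$ and do not resolve the windows of enhanced localization reported in Ref. [15]. At a finite density of walls we have obtained a superexponential lifetime, and whether such states survive forever remains open.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] R. Nandkishore and D. A. Huse, Annu. Rev. Condens. Matter Phys. **6**, 15 (2015).

[3] M. Schulz, C. A. Hooley, R. Moessner, and F. Pollmann, Phys. Rev. Lett. **122**, 040606 (2019).

[4] E. van Nieuwenburg, Y. Baum, and G. Refael, Proc. Natl. Acad. Sci. USA **116**, 9269 (2019).

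[5] W. Morong *et al.*, Nature **599**, 393 (2021).

[6] P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X **10**, 011047 (2020).

[7] V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020).

[8] G. Zisling, D. M. Kennes, and Y. Bar Lev, Phys. Rev. B **105**, L140201 (2022).

[9] S. Nandy *et al.*, Phys. Rev. B **109**, 115120 (2024).

[10] B. Kloss, J. C. Halimeh, A. Lazarides, and Y. Bar Lev, Nat. Commun. **14**, 3778 (2023).

[11] E. V. H. Doggen, I. V. Gornyi, and D. G. Polyakov, Phys. Rev. B **103**, L100202 (2021).

[12] R. Yao, T. Chanda, and J. Zakrzewski, Ann. Phys. **435**, 168540 (2021).

[13] J. Chang and H. Zhao, arXiv:2610.26328.

[14] F. Balducci, A. Gambassi, A. Lerose, A. Scardicchio, and C. Vanoni, arXiv:2203.09495.

[15] E. Vernek, *Robustness of Stark many-body localization in the $J_1$-$J_2$ Heisenberg model*, arXiv:2110.08351.

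[16] W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch, arXiv:2602.23352.

[17] C. Shang, D. Kim, and T. Kuwahara, arXiv:2612.05813.

[18] C. Yin, R. Nandkishore, and A. Lucas, arXiv:2405.12279.

[19] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[20] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).
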